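\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Approximating the magnetohydrodynamics system]{A short proof of the
approximation theorem for the three-dimensional magnetohydrodynamics system
forced by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetohydrodynamics system couples the velocity of a conducting fluid to
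its magnetic field. For the three-dimensional system forced by space-time white
noise, a theorem of Yamazaki (2020, arXiv:2002.12732) states that spatial
discretizations converge to the solution once 32 explicit drift terms are added.
We give a short, self-contained proof. Together, the drift terms are minus the
time integral of one kernel that concentrates at the origin, and they cancel a
memory term because translations are continuous in Lebesgue spaces. The proof
uses one commutator estimate, and it needs neither time regularity of the
solution nor rates of convergence. We also determine exactly when the
convergence is uniform down to time zero in the norm of the initial data. This
holds whenever the approximations attain their data, and it can fail otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation from physics}

A conducting fluid carries its magnetic field along, and the field acts back on
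the fluid through the Lorentz force. The magnetohydrodynamics (MHD) system,
whose study goes back to Alfv\'en \cite{A42}, describes this interaction. Random
forces, in particular space-time white noise (STWN), are added to it in models
of turbulence (e.g., \cite{CT92}). In three dimensions the solution is then only
a distribution, and its fluctuations at the scale of a numerical mesh can have a
visible effect at large scales. It is therefore natural to ask which equation a
given discretization approximates.

We measure roughness as follows (see \cite[Chapter 2]{BCD11}). On
$\mathbb{T}^3=(\R/2\pi\mathbb{Z})^3$ we write
$F=\sum_{k\in\mathbb{Z}^3}\hat F(k)e^{ik\cdot x}$ and $\jb{k}\triangleq1+|k|$,
and we use the same letter for a Fourier multiplier and its symbol. Let
$(\rho_j)_{j\ge-1}$ be a smooth radial partition of unity, with $\rho_{-1}$
supported in $\{|\xi|\le\frac43\}$, $\rho_0$ supported in
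$\{\frac34\le|\xi|\le\frac83\}$ and $\rho_j=\rho_0(2^{-j}\cdot)$ for $j\ge0$.
Let $\Delta_j$ be the multiplier with symbol $\rho_j$ and
$S_j\triangleq\sum_{l<j}\Delta_l$. The space
$\C^\alpha=B^\alpha_{\infty,\infty}$ has the norm
\[
\nm{F}_\alpha\triangleq\sup_{j\ge-1}2^{j\alpha}\nm{\Delta_jF}_{L^\infty},
\]
and it is the usual H\"older space if $\alpha\in(0,1)$. Lebesgue spaces of
Banach-valued functions are Bochner spaces.

\subsection{Relevant mathematical results}

Let $u$ and $b$ be the velocity and magnetic fields and $\Le$ the Leray
projection. We set $(u\otimes b)^{ij}\triangleq u^ib^j$ and
$(\dv M)^i\triangleq\sum_j\partial_jM^{ij}$. In the normalization of \cite{Y20},
the system is
\begin{equation}\label{MHD}
\begin{aligned}
du&=[\Delta u-\tfrac12\Le\dv(u\otimes u-b\otimes b)]\,dt+\Le\,dW_u,\\
db&=[\Delta b-\tfrac12\Le\dv(b\otimes u-u\otimes b)]\,dt+\Le\,dW_b.
\end{aligned}
\end{equation}
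Here $W=(W_u,W_b)$ is a jointly Gaussian pair of cylindrical Wiener processes on
the mean-zero subspace of $L^2(\mathbb{T}^3;\R^3)$. For $\mu,\nu\in\{u,b\}$, the
covariance of $W_\mu(t)$ and $W_\nu(s)$ is $\varrho_{\mu\nu}\min\{t,s\}$ times
the identity, where $\varrho_{uu}=\varrho_{bb}=1$ and
$\varrho_{ub}=\varrho_{bu}\in[-1,1]$. The case considered in \cite{Y20} is
$\varrho_{ub}=1$.

For $y=(u,b)$ and $y'=(u',b')$ we define the symmetric bilinear product
\begin{equation}\label{product}
\begin{aligned}
yy'\triangleq(&u\otimes u'+u'\otimes u-b\otimes b'-b'\otimes b,\\
&b\otimes u'+b'\otimes u-u\otimes b'-u'\otimes b).
\end{aligned}
\end{equation}
The two matrices under the divergences in \eqref{MHD} form the pair
$\frac12yy$. Every product of two $\R^6$-valued fields below is taken in the
sense of \eqref{product}. Bony's decomposition reads
$FF'=\pi_<(F,F')+\pi_0(F,F')+\pi_<(F',F)$, where
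\[
\pi_<(F,F')\triangleq\sum_jS_{j-1}F\,\Delta_jF',\qquad
\pi_0(F,F')\triangleq\sum_{|l-j|\le1}\Delta_lF\,\Delta_jF'.
\]

\begin{lemma}[{\cite[Chapter 2]{BCD11}, \cite[Lemma 2.1]{GIP15}}]\label{Bony}
For any bilinear pointwise product and $\alpha,\beta\in\R$,
\begin{enumerate}
\item $\nm{\pi_<(F,F')}_\beta\lesssim\nm{F}_{L^\infty}\nm{F'}_\beta$;
\item $\nm{\pi_<(F,F')}_{\alpha+\beta}\lesssim\nm{F}_\alpha\nm{F'}_\beta$ if
$\alpha<0$;
\item $\nm{\pi_0(F,F')}_{\alpha+\beta}+\nm{FF'}_{\min\{\alpha,\beta\}}
\lesssim\nm{F}_\alpha\nm{F'}_\beta$ if $\alpha+\beta>0$.
\end{enumerate}
\end{lemma}

The solution of the linear part of \eqref{MHD} lies in $\C^\alpha$ only for
$\alpha<-\frac12$, so this lemma does not define $yy$. For the two-dimensional
Navier-Stokes (NS) equations, Da Prato and Debussche \cite{DD02} overcame the
analogous problem by subtracting the linear solution. The three-dimensional
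problem has the same power counting as the KPZ equation, which Hairer
\cite{H13} solved with a longer expansion and rough paths. Zhu and Zhu
\cite{ZZ15} solved the three-dimensional NS equations locally in time, both by
regularity structures \cite{H14} and by the paracontrolled distributions of
Gubinelli, Imkeller and Perkowski \cite{GIP15}. Yamazaki \cite{Y23} solved
\eqref{MHD} by the latter method.

\subsection{Statement of main result}

Hairer and Maas \cite{HM12} proved that discretizing a stochastic Burgers-type
equation can create a drift in the limit; see also \cite{HMW14}, and \cite{GP17}
for the KPZ equation. Zhu and Zhu \cite{ZZ17} found the drifts that compensate
for this effect in the three-dimensional NS equations, and Yamazaki \cite{Y20}
found them for \eqref{MHD}. Their schemes belong to the following class.

\begin{define}\label{scheme}
Fix $L_0>0$ and $Q\triangleq[-L_0,L_0]^3$. Let $\tilde f$ be even and continuous
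on $3Q$, with $\tilde f(0)=1$ and $\tilde f\ge c_f>0$. Assume that it is $C^4$
away from the origin, with $|\partial^\gamma\tilde f(x)|\lesssim|x|^{-|\gamma|}$
for $|\gamma|\le4$. For $a_\pm\ge0$ with $a_++a_->0$, let
\[
g(x)\triangleq\frac{e^{ia_+x}-e^{-ia_-x}}{(a_++a_-)x},\qquad g(0)\triangleq i.
\]
Let $h_u,h_b$ be real, bounded, even functions that vanish for $|x|>L_0/2$ and
are continuous at $0$ with value $1$. For $\epsilon\in(0,1)$ set
\[
\lambda_k\triangleq|k|^2\tilde f(\epsilon k),\qquad
d_k\triangleq(k^jg(\epsilon k^j))_{j=1}^3.
\]
Let $\Pi_\epsilon$ be the projection onto the frequencies with
$\epsilon k\in Q$. The operator $\Delta_\epsilon$ has symbol $-\lambda_k$ on
these frequencies and $-\infty$ elsewhere, so that
$P^\epsilon_t\triangleq e^{t\Delta_\epsilon}$ has symbol
$1_Q(\epsilon k)e^{-t\lambda_k}$ for $t>0$. Finally,
$\widehat{\dv_\epsilon M}(k)\triangleq\hat M(k)d_k$, the operator $H_\epsilon$
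multiplies $\hat W_\mu(k)$ by $h_\mu(\epsilon k)$, and
$P^0_t\triangleq e^{t\Delta}$.
\end{define}

To write the drift, define for $a\in\R^3$ the matrices
\begin{equation}\label{A}
\begin{gathered}
A^\pm_{\mu\nu}a\triangleq\sum_{0<|k|\le L_0/(2\epsilon)}c_{\mu\nu}(t,k)
\big[\Le(k)a\otimes\Le(k)d_k\pm(d_k\cdot a)\Le(k)\big],\\
c_{\mu\nu}(t,k)\triangleq\varrho_{\mu\nu}h_\mu(\epsilon k)h_\nu(\epsilon k)
\frac{1-e^{-2\lambda_kt}}{8(2\pi)^3\lambda_k^2}.
\end{gathered}
\end{equation}
For $y=(u,b)$ put
\begin{equation}\label{En}
\begin{aligned}
E_1&\triangleq A^+_{uu}u-A^+_{ub}b,&\qquad E_2&\triangleq A^-_{ub}b-A^-_{bb}u,\\
E_3&\triangleq A^+_{ub}u-A^+_{bb}b,& E_4&\triangleq A^-_{uu}b-A^-_{ub}u,
\end{aligned}
\end{equation}
and
\begin{equation}\label{Lambda}
\Lambda^\epsilon(t)y\triangleq\big((E_1-E_2)+(E_1-E_2)^T,\
(E_4-E_3)-(E_4-E_3)^T\big).
\end{equation}
Written out, these are the 32 drift terms of \cite{Y20} (see Remark
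\ref{compare}). The discretized system is
\begin{equation}\label{discrete}
dy^\epsilon=[\Delta_\epsilon y^\epsilon-\tfrac12\Le\dv_\epsilon
(\tfrac12y^\epsilon y^\epsilon+\Lambda^\epsilon y^\epsilon)]\,dt
+\Le H_\epsilon\,dW,\qquad y^\epsilon(0)=y_0^\epsilon.
\end{equation}
As in \cite{Y20}, the meaning of \eqref{MHD} is given by the mollified system
\begin{equation}\label{mollified}
d\bar y^\epsilon=[\Delta\bar y^\epsilon-\tfrac12\Le\dv
(\tfrac12\bar y^\epsilon\bar y^\epsilon)]\,dt+\Le H_\epsilon\,dW,\qquad
\bar y^\epsilon(0)=y_0.
\end{equation}
Both systems have spatially smooth noise, and $y^\epsilon$, $\bar y^\epsilon$
denote their maximal mild solutions (see \eqref{mild}). A supremum over a time
interval counts as $+\infty$ if the solution concerned does not exist on all of
it.

A \emph{maximal solution} of \eqref{MHD} in $\C^{-z}$ consists of a random time
$\tau\in(0,\infty]$ and a weakly continuous process $y$ on $[0,\tau)$ with two
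properties. First, $\nm{y(t)}_{-z}$ is locally bounded on $[0,\tau)$, and it is
unbounded if $\tau<\infty$. Second, for every $L>0$,
$\sup_{0\le t\le\tau_L}\nm{\bar y^\epsilon(t)-y(t)}_{-z}\to0$ in probability,
where
\[
\tau_L\triangleq\min\big\{L,\ \inf\{t:\nm{y(t)}_{-z}\ge L\}\big\}.
\]
The first property gives $\tau_L<\tau$ and $\tau_L\nearrow\tau$. Two maximal
solutions agree as long as both exist, and hence they coincide.

\begin{theorem}\label{main}
Let $z\in(\frac12,1)$ and suppose that $y_0^\epsilon\to y_0$ in $\C^{-z}$ as
$\epsilon\searrow0$. Then \eqref{MHD} has a maximal solution $(y,\tau)$, and for
every $L>0$,
\begin{equation}\label{mainlimit}
\sup_{0<t\le\tau_L}\nm{y^\epsilon(t)-y(t)-(P^\epsilon_ty_0^\epsilon-P^0_ty_0)}_{-z}
\to0\quad\text{in probability}.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item The convergence
\begin{equation}\label{uniform}
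\sup_{0\le t\le\tau_L}\nm{y^\epsilon(t)-y(t)}_{-z}\to0
\quad\text{in probability, for every }L>0,
\end{equation}
holds if and only if $\Pi_\epsilon y_0^\epsilon\to y_0$ in $\C^{-z}$. In
particular, it holds if $\Pi_\epsilon y_0^\epsilon=y_0^\epsilon$.
\item With no further condition on the data, for all $L,\eta>0$,
\[
\sup_{0\le t\le\tau_L}\big(t^\eta\nm{y^\epsilon(t)-y(t)}_{-z}
+\nm{y^\epsilon(t)-y(t)}_{-z-\eta}\big)\to0\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{initial}
The conclusion of \cite[Theorem 1.2]{Y20} is \eqref{uniform}, for the same range
of $z$. Since $y^\epsilon(t)\to\Pi_\epsilon y_0^\epsilon$ as $t\searrow0$, the
identity $\Pi_\epsilon y_0^\epsilon=y_0^\epsilon$ says precisely that
$y^\epsilon$ attains its initial datum. No such proviso is stated in \cite{Y20},
but one is needed. Take
\[
u_0=\Big(0,\sum_{n\ge0}2^{nz}\cos(2^nx^1),0\Big),\qquad b_0=0,\qquad
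y_0^\epsilon=y_0.
\]
This datum is divergence-free and belongs to $\C^{-z}$. Because
$\nm{F}_{-z}\gtrsim\jb{k}^{-z}|\hat F(k)|$ for all $k$, we have
$\nm{\Pi_\epsilon y_0-y_0}_{-z}\gtrsim1$, and \eqref{uniform} fails. Thus
Theorem \ref{main} gives the conclusion of \cite{Y20} in every case in which it
is true. For the other data, \eqref{mainlimit} shows that the only defect is a
deterministic initial layer of the linear equation.
\end{remark}

\begin{remark}\label{compare}
In the notation of \cite{Y20},
\[
E_n^{ij}=\sum_l\big[(C_{n,u}^{\epsilon,ilj}+\tilde C_{n,u}^{\epsilon,ilj})u^l
+(C_{n,b}^{\epsilon,ilj}+\tilde C_{n,b}^{\epsilon,ilj})b^l\big].
\]
The signs in \eqref{Lambda} are those of the system that is solved in
\cite[Subsection 2.1.2]{Y20}. There the products $b^iu^j$ and $u^ib^j$ are
corrected by $E_4^{ij}+E_3^{ji}$ and $E_3^{ij}+E_4^{ji}$, respectively. The
display of the system in the introduction of \cite{Y20} has the opposite sign in
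front of $(E_4-E_3)^{ij}$, which we regard as a misprint.

Our conditions on $\tilde f,h_u,h_b$ are weaker than those of \cite{Y20}, whose
derivative bound we read as in \cite{ZZ17}, namely
$|\partial^\gamma\tilde f(x)|\lesssim|x|^{1-|\gamma|}+1$ for $|\gamma|\le5$.
Finally, \cite{Y20} applies $\Le$ to the data. As $\Le$ is bounded on $\C^{-z}$,
this amounts to using Theorem \ref{main} with $\Le y_0^\epsilon$ and $\Le y_0$.
\end{remark}

\begin{remark}\label{ideas}
The proofs in \cite{ZZ17,Y20} compare the solution at different times. For this
they use time increments, weighted norms and separate commutator lemmas, and
they estimate the difference of the two approximations term by term. Three
choices remove this work.
\begin{enumerate}
\item We freeze the solution in space only, inside the time integral. One kernel
estimate then controls the whole commutator (Lemma \ref{resonant}). What remains
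is a convolution in time with a kernel $\theta$ concentrated on times of order
$\epsilon^2$, and $\Lambda^\epsilon=-\int_0^t\theta$ cancels it in the limit
(Lemma \ref{memory}).
\item We use Lebesgue norms in time. The fixed point estimates reduce to Young's
inequality, and no time increment is estimated except that of the linear
Gaussian solution.
\item We prove bounds that are uniform in $\epsilon$ and deduce convergence
from them by dominated convergence, for both approximations at once.
\end{enumerate}
The form of the product \eqref{product} is used only to evaluate
$\int_0^t\theta$.

The framework is not ours. The expansion comes from \cite{DD02,H13,ZZ15}, the
ansatz and the freezing of coefficients from \cite{GIP15}, and the formulation
of the ansatz as a system from \cite{MW17}. General bilinear couplings are
treated in \cite{FH17}. Resonant terms are viewed as random operators in
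\cite{GP17,GKO24}, and \cite{GKO24} splits a two-time kernel into its mean and
its fluctuation. Our second moment estimates follow the method presented in
\cite{MWX17}. From \cite{ZZ17} we take two observations: $P_t^\epsilon$ is a
sharp cutoff times a smooth multiplier, and the support of $h_\mu$ makes a
commutator estimate possible despite the cutoff.
\end{remark}

Section \ref{proof} contains the proof of Theorem \ref{main}. It quotes only
Lemma \ref{Bony} and the standard facts of Subsection \ref{prelim}. The drift is
evaluated in Subsection \ref{computation}.

\section{Proof of Theorem \ref{main}}\label{proof}

We treat the families \eqref{discrete} and \eqref{mollified} together and write
$y^\epsilon$ for the solution of either. The second corresponds to
$\tilde f\equiv1$, $g\equiv i$, $\Pi_\epsilon=\mathrm{Id}$,
$\Lambda^\epsilon=0$ and $y_0^\epsilon=y_0$. We say that an object
\emph{converges} if it has a limit as $\epsilon\searrow0$ that is the same for
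both families, and we mark the limit with a superscript $0$. The index
$\epsilon$ is mostly omitted. Implicit constants, and constants $c>0$, depend
neither on $\epsilon$ nor on the family. We fix
\[
\kappa\triangleq\tfrac1{10}\min\{z-\tfrac12,1-z\}\le\tfrac1{40},\qquad
m\triangleq\frac2{1+z}\in(1,\tfrac43).
\]

\subsection{Constructions of solutions}

\subsubsection{Linear estimates}

Extend $W$ to negative times and put
\[
X(t)\triangleq\int_{-\infty}^tP_{t-s}\Le H\,dW(s),\quad
K_r\triangleq-\tfrac12P_r\Le\dv_\epsilon,\quad
JF(t)\triangleq\int_0^tK_{t-s}F(s)\,ds.
\]
Functions given on an interval $I\subset[0,\infty)$ are extended by zero, so
that $J$ integrates from the left endpoint of $I$. Note that $J$ annihilates
functions of $t$ alone. A mild solution is a function that belongs to
$L^p(0,T;L^\infty)$ for some $p>2$ and all $T$ less than its lifetime, and
satisfies
\begin{equation}\label{mild}
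y^\epsilon=X+P_t(y_0^\epsilon-X(0))
+J(\tfrac12y^\epsilon y^\epsilon+\Lambda y^\epsilon),\qquad t>0.
\end{equation}
The field $X$ is a trigonometric polynomial with frequencies
$0<|k|\le L_0/(2\epsilon)$. Its covariance is
$\E[\hat X(t,k)\otimes\hat X(s,k')]=1_{k+k'=0}\Sigma_{t-s}(k)$, where the blocks
\begin{equation}\label{cov}
\Sigma^{\mu\nu}_r(k)=\varrho_{\mu\nu}h_\mu(\epsilon k)h_\nu(\epsilon k)
\frac{e^{-\lambda_k|r|}}{2(2\pi)^3\lambda_k}\Le(k)
\end{equation}
are even in $k$ and are $O(\jb{k}^{-2})$.

We can write $P_r=\Pi\tilde P_r$ and $K_r=\Pi\tilde K_r$, with symbols that
satisfy
\begin{equation}\label{symbol}
|\partial^\gamma\tilde P_r(\xi)|+|\xi|^{-1}|\partial^\gamma\tilde K_r(\xi)|
\lesssim|\xi|^{-|\gamma|}e^{-cr|\xi|^2},\qquad\xi\in\R^3\setminus\{0\},\
|\gamma|\le4.
\end{equation}
For \eqref{mollified} this is clear. For \eqref{discrete}, take a smooth cutoff
$1_Q\le\zeta\le1_{2Q}$, and replace $\tilde f$ by $\zeta\tilde f+1-\zeta$ and
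$g(x^j)$ by $\zeta(x)g(x^j)$. The derivatives of order $|\gamma|\le4$ of these
functions and of $\Le(x)$ are $O(|x|^{-|\gamma|})$. This condition is invariant
under dilations, so the chain rule gives \eqref{symbol}. In particular,
\begin{equation}\label{Kint}
|K_r(k)|\lesssim|k|e^{-cr|k|^2},\qquad
\int_0^\infty|k|e^{-cr|k|^2}\,dr\lesssim\jb{k}^{-1},\qquad k\in\mathbb{Z}^3.
\end{equation}
Four integrations by parts show that for $j\ge0$ the kernel $\mathsf{k}_{j,r}$
of $\Delta_j\tilde K_r$ on $\R^3$ satisfies
\begin{equation}\label{kernel}
|\mathsf{k}_{j,r}(x)|\lesssim2^je^{-cr4^j}\,2^{3j}(1+2^j|x|)^{-4}.
\end{equation}
The kernel of $\Delta_j\tilde P_r$ obeys the same bound without the first
factor $2^j$.

\begin{lemma}\label{linear}
Let $T>0$ and $\alpha,\beta\in\R$.
\begin{enumerate}
\item Let $\sigma\ge0$. The operator $r^\sigma P_r\colon\C^\alpha\to\C^\beta$ is
bounded and converges in norm, uniformly in $r\in(0,T]$, if
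$\beta-\alpha<2\sigma$. The same holds for $r^\sigma K_r$ if
$\beta-\alpha+1<2\sigma$.
\item Let $I$ be a compact interval with $|I|\le T$, let
$p_1,p_2\in(1,\infty]$, and suppose that
\begin{equation}\label{condition}
\beta-\alpha<1-2\max\{0,1/p_1-1/p_2\}.
\end{equation}
Then $J\colon L^{p_1}(I;\C^\alpha)\to L^{p_2}(I;\C^\beta)$ has norm
$\lesssim|I|^\vartheta$ for some $\vartheta>0$, and it converges in norm. If
$p_2=\infty$, it maps into $C(I;\C^\beta)$.
\item If $\Pi\phi^\epsilon\to\phi^0$ in $\C^\alpha$, then
$\sup_{0<r\le T}\nm{P_r\phi^\epsilon-P^0_r\phi^0}_\alpha\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel bounds give
\begin{equation}\label{block}
\nm{\Delta_j\tilde P_rF}_{L^\infty}+2^{-j}\nm{\Delta_j\tilde K_rF}_{L^\infty}
\lesssim2^{-j\alpha}e^{-cr4^j}\nm{F}_\alpha.
\end{equation}
For $j=-1$ this is trivial, because only finitely many frequencies occur. On the
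range of $\Delta_j$, the projection $\Pi$ is a convolution with a product of
three Dirichlet kernels of order at most $2^{j+2}$. Its norm in $L^\infty$ there
is thus $\lesssim(j+2)^3$. Hence the $j$-th block contributes
$O((j+2)^32^{j(\beta-\alpha-2\sigma)})$ to the norm of $r^\sigma P_r$. This
tends to zero as $j\to\infty$, uniformly in $\epsilon$ and $r$. Finitely many
blocks contain only finitely many frequencies, and at each of them the symbol
converges uniformly in $r\le T$. The proof for $K_r$ is the same.

(2) By H\"older's inequality we may assume $p_1\le p_2$. Let
$1/\ell=1-1/p_1+1/p_2$, and choose $\sigma\ge0$ with
$\beta-\alpha+1<2\sigma<2/\ell$. By (1), $r\mapsto K_r$ is an operator-valued
function of norm $\lesssim|I|^{1/\ell-\sigma}$ in $L^\ell(0,|I|)$, and it
converges in that space. Young's convolution inequality gives the claim.

(3) By \eqref{block}, $\tilde P_r$ and $P^0_r$ are uniformly bounded on
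$\C^\alpha$. This settles the mollified family. For the discretized family,
$P_r\phi^\epsilon=\tilde P_r\Pi\phi^\epsilon$, and $\phi^0$ is a limit of
trigonometric polynomials. On each such polynomial $\tilde P_r\to P^0_r$
uniformly in $r\le T$, and the claim follows.
\end{proof}

Mild solutions are unique. Indeed, by (2), $J$ maps $L^{p/2}(I;L^\infty)$ to
$L^p(I;L^\infty)$ with small norm if $p>2$ and $I$ is short. So the difference
of two solutions vanishes on one short interval after another.

\subsubsection{The drift and the resonant term}

Define the deterministic linear map $\theta(r)$ on constant vectors $a\in\R^6$
by
\begin{equation}\label{theta}
\theta(r)a\triangleq\E[X(r)\,K_r(aX(0))]
=\sum_q\E[\hat X(r,-q)\,K_r(q)(a\hat X(0,q))].
\end{equation}
The only property of the drift that we need is the identity
\begin{equation}\label{identity}
\Lambda(t)=-\int_0^t\theta(r)\,dr,
\end{equation}
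which is checked in Subsection \ref{computation}. It gives
\[
\mathcal{A}F(t)\triangleq\int_0^t\theta(t-s)F(s)\,ds+\Lambda(t)F(t)
=\int_0^t\theta(r)\big(F(t-r)-F(t)\big)\,dr.
\]

\begin{lemma}\label{memory}
Let $\mathcal{B}$ be $\C^\alpha$ or $L^2(\Omega)$, and let $1\le p<\infty$. The
operators $\mathcal{A}$ are uniformly bounded on $L^p(0,\infty;\mathcal{B})$,
and they converge strongly to zero.
\end{lemma}

\begin{proof}
The covariance \eqref{cov} is even in the frequency. In \eqref{theta} we may
therefore replace $K_r(q)$ by $\frac12(K_r(q)+K_r(-q))$. This is
$O(\epsilon|q|^2e^{-cr|q|^2})$, because $\lambda_q$ and $\Le(q)$ are even and
$d^j_q+d^j_{-q}=q^j(g(\epsilon q^j)-g(-\epsilon q^j))$. Hence
\[
|\theta(r)|\lesssim\epsilon\sum_{0<|q|\le L_0/\epsilon}e^{-cr|q|^2}
\lesssim\epsilon^{-2}\min\{1,(r/\epsilon^2)^{-3/2}\},
\]
and so
\[
\nm{\mathcal{A}F}_{L^p}\lesssim\int_0^\infty\min\{1,r^{-3/2}\}
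\nm{F(\cdot-\epsilon^2r)-F}_{L^p}\,dr.
\]
Both claims follow, the second from the continuity of translations and
dominated convergence.
\end{proof}

We now introduce the renormalization terms $\Xi\triangleq(X,Y,Z,G,\Theta)$. Let
\begin{equation}\label{trees}
\begin{gathered}
Y\triangleq\tfrac12J(XX),\qquad Z\triangleq J(XY+\Lambda X),\\
G\triangleq\tfrac12YY+\pi_0(X,Z)+\Lambda Y-\E[\tfrac12YY+\pi_0(X,Z)].
\end{gathered}
\end{equation}
For $s<t$, define the matrix-valued field $\Theta(t,s)$ by
\begin{equation}\label{Theta}
\Theta(t,s)a\triangleq(t-s)^{1-\kappa}
\big[\pi_0\big(X(t),K_{t-s}(aX(s))\big)-\theta(t-s)a\big],\qquad a\in\R^6.
\end{equation}
In Subsection \ref{stochastic} we prove that for every $T$, $\Xi$ converges in
probability in
\begin{align*}
\mathbb{X}_T\triangleq{}&C([0,T];\C^{-\frac12-\kappa}\times\C^{-\kappa}\times
\C^{4\kappa})\times L^2(0,T;\C^{-\kappa})\\
&\times L^{2/\kappa}(\{0<s<t<T\};\C^{-3\kappa}).
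\end{align*}
The rest of this subsection is deterministic. Its definitions and bounds apply
also to the limit $\epsilon=0$, with $\mathcal{A}^0\triangleq0$. Its convergence
statements refer to any realization and any sequence $\epsilon\searrow0$ along
which $\Xi$ converges in every $\mathbb{X}_T$.

Let $I$ be a compact interval with left endpoint $t_0\ge0$ and $|I|\le1$. Set
\[
\mathcal{V}\triangleq L^{2m}(I;\C^{4\kappa}),\qquad
\mathcal{W}\triangleq L^m(I;\C^{\frac12+2\kappa}).
\]
With $(e_n)_{n=1}^6$ the standard basis of $\R^6$, define
\begin{align*}
\Gamma(t,s)\varphi&\triangleq\pi_0\big(X(t),K_{t-s}\pi_<(\varphi,X(s))\big)
-\sum_n\varphi^n\pi_0\big(X(t),K_{t-s}(e_nX(s))\big),\\
\mathcal{R}v(t)&\triangleq\int_{t_0}^t\big[\Gamma(t,s)v(s)
+(t-s)^{\kappa-1}\Theta(t,s)v(s)\big]\,ds+\mathcal{A}v(t).
\end{align*}
For $\epsilon>0$ the terms telescope, and we find
\begin{equation}\label{Ridentity}
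\mathcal{R}v=\pi_0\big(X,J\pi_<(v,X)\big)+\Lambda v\quad\text{on }I.
\end{equation}

\begin{lemma}\label{resonant}
The operator $\mathcal{R}\colon\mathcal{V}\to L^2(I;\C^{-3\kappa})$ has norm
$\lesssim1+\nm{\Xi}_{\mathbb{X}_{t_0+1}}^2$, and it converges strongly.
\end{lemma}

\begin{proof}
We begin with $\Gamma$ and write $r=t-s$. Each frequency of $S_{l-1}\varphi$ is
shorter than each frequency of $\Delta_lX(s)$. Hence $\pi_<(\varphi,X(s))$, like
$X(s)$, has frequencies only in $\{|k|\le L_0/\epsilon\}$, where
$K_r=\tilde K_r$. Therefore
$\Gamma(t,s)\varphi=\sum_{|l-j|\le1}\Delta_lX(t)\,\Gamma_j$, where
\[
\Gamma_j\triangleq\Delta_j\tilde K_r\pi_<(\varphi,X(s))
-\sum_n\varphi^n\Delta_j\tilde K_r(e_nX(s)).
\]
For $j\ge0$,
\[
\Gamma_j(x)=\sum_{|l-j|\le5}\int_{\R^3}\mathsf{k}_{j,r}(x-x')
\big[(S_{l-1}\varphi(x')-\varphi(x))\,\Delta_lX(s,x')\big]\,dx'.
\]
Here $|S_{l-1}\varphi(x')-\varphi(x)|\lesssim(2^{-j}+|x-x'|)^{4\kappa}
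\nm{\varphi}_{4\kappa}$. Since $4\kappa<1$, \eqref{kernel} gives
\[
\nm{\Gamma_j}_{L^\infty}\lesssim2^{j(\frac32-3\kappa)}e^{-cr4^j}
\nm{\varphi}_{4\kappa}\nm{X(s)}_{-\frac12-\kappa}.
\]
For $j=-1$ this bound follows directly from \eqref{block} and Lemma \ref{Bony}.
As $\sum_j2^{j(2-2\kappa)}e^{-cr4^j}\lesssim r^{\kappa-1}$, we obtain
\begin{equation}\label{commutator}
\nm{\Gamma(t,s)\varphi}_{L^\infty}\lesssim(t-s)^{\kappa-1}
\nm{X(t)}_{-\frac12-\kappa}\nm{X(s)}_{-\frac12-\kappa}\nm{\varphi}_{4\kappa}.
\end{equation}
Young's inequality now bounds the first term of $\mathcal{R}v$. For fixed $s<t$,
the function $\Gamma(t,s)\varphi$ converges in $L^\infty$ by Lemma \ref{Bony},
because $K_r\colon\C^{-1}\to\C^1$ converges. By \eqref{commutator} and dominated
convergence, the first term of $\mathcal{R}v$ converges.

For the second term, let $p=2/\kappa$ and let $p'$ be the conjugate exponent. By
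Lemma \ref{Bony} and H\"older's inequality, its $\C^{-3\kappa}$-norm at time $t$
is at most a constant times
\[
\Big(\int_{t_0}^t\nm{\Theta(t,s)}_{-3\kappa}^p\,ds\Big)^{1/p}
\Big(\int_{t_0}^t(t-s)^{(\kappa-1)p'}\nm{v(s)}_{4\kappa}^{p'}\,ds\Big)^{1/p'}.
\]
The first factor is in $L^p(I)$. The second has norm
$\lesssim\nm{v}_{\mathcal{V}}$ in $L^{2m}(I)$ by Young's inequality, because
$(1-\kappa)p'<1$ and $p'\le2m$. Since $\frac1p+\frac1{2m}\le\frac12$, this gives
the bound, and linearity in $\Theta$ gives convergence. The third term is
covered by Lemma \ref{memory}.
\end{proof}

\subsubsection{The fixed point}

We look for the solution on $I$ in the form $X+Y+v$. Given $\phi\in\C^{-z}$,
consider the system
\begin{equation}\label{system}
\begin{aligned}
v&=P_{\cdot-t_0}\phi+J\Psi(v,w)+Z+J\pi_<(v,X),\\
w&=P_{\cdot-t_0}\phi+J\Psi(v,w),
\end{aligned}
\end{equation}
where
\begin{equation}\label{Psi}
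\Psi(v,w)\triangleq\big[\pi_0(X,w)+\tfrac12vv\big]
+\big[G+\mathcal{R}v+\pi_<(X,v)+Yv\big].
\end{equation}

\begin{proposition}\label{local}
There is a non-increasing function $\delta\colon[1,\infty)\to(0,1]$ with the
following property. Suppose that
$\nm{\phi}_{-z}+\nm{\Xi}_{\mathbb{X}_{t_0+1}}\le R$, and let
$I=[t_0,t_0+\delta(R)]$.
\begin{enumerate}
\item The Picard iteration for \eqref{system}, started from zero, tends to a
solution $(v,w)\in\mathcal{V}\times\mathcal{W}$, and
$v-P_{\cdot-t_0}\phi\in C(I;\C^{-z})$.
\item If $\phi$ converges in $\C^{-z}$, then $v-P_{\cdot-t_0}\phi$ converges in
$C(I;\C^{-z})$.
\item For $\epsilon>0$, $X+Y+v$ is the mild solution on $I$ with datum
$(X+Y+Z)(t_0)+\phi$ at time $t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $z+4\kappa<\frac1m$ and $z+\frac12+2\kappa<\frac2m$. By Lemma
\ref{linear}(1), the map $\phi\mapsto P_{\cdot-t_0}\phi$ is therefore bounded
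from $\C^{-z}$ to $\mathcal{V}\cap\mathcal{W}$, and it converges in norm.

By Lemmas \ref{Bony} and \ref{resonant}, the first bracket in \eqref{Psi} lies
in $L^m(I;\C^\kappa)$, the second lies in $L^2(I;\C^{-\frac12+3\kappa})$, and
$\pi_<(v,X)$ lies in $L^2(I;\C^{-\frac12-\kappa})$. Their constant and linear
parts have norms $\lesssim R^2$, and the bilinear part has norm $\lesssim1$. The
table lists condition \eqref{condition} for each use of $J$, and every entry
holds by the choice of $\kappa$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
\text{from}\ \backslash\ \text{to}&\mathcal{V}&\mathcal{W}&C(I;\C^{-z})\\\hline
L^m(I;\C^\kappa)&3\kappa<\frac{1-z}2&\frac12+\kappa<1&-z-\kappa<-z\\
L^2(I;\C^{-\frac12+3\kappa})&\frac12+\kappa<\frac{1+z}2&1-\kappa<1&
\frac12-z-3\kappa<0\\
L^2(I;\C^{-\frac12-\kappa})&\frac12+5\kappa<\frac{1+z}2&\text{not needed}&
\frac12-z+\kappa<0
\end{array}
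\]
Let $\Phi(v,w)$ be the right side of \eqref{system}. The terms $Z$ and
$P_{\cdot-t_0}\phi$ contribute at most $C_0R$ to its norm in
$\mathcal{V}\times\mathcal{W}$, for a constant $C_0$. On the ball of radius
$2C_0R$, the remaining terms have norm $\lesssim|I|^\vartheta R^3$ and Lipschitz
constant $\lesssim|I|^\vartheta R^2$. With $\delta(R)=cR^{-2/\vartheta}$ and $c$
small, $\Phi$ is a $\frac12$-contraction of this ball. The last column of the
table gives the continuity.

(2) The contraction property gives
\[
\nm{(v,w)-(v^0,w^0)}_{\mathcal{V}\times\mathcal{W}}
\le2\nm{\Phi(v^0,w^0)-\Phi^0(v^0,w^0)}_{\mathcal{V}\times\mathcal{W}}.
\]
The right side tends to zero by Lemmas \ref{Bony}, \ref{linear} and
\ref{resonant}. Hence the three arguments of $J$ converge in the spaces listed
in the table, and the last column proves (2).

(3) By \eqref{system}, $v=Z+J\pi_<(v,X)+w$. With \eqref{Ridentity}, this gives
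\[
\pi_0(X,v)+\Lambda v=\pi_0(X,Z)+\mathcal{R}v+\pi_0(X,w).
\]
Thus, up to a function of $t$ alone,
\[
\Psi(v,w)+\pi_<(v,X)=Xv+\tfrac12YY+Yv+\tfrac12vv+\Lambda(Y+v).
\]
Adding $\frac12XX+XY+\Lambda X$ to the right side gives
$\frac12y^\epsilon y^\epsilon+\Lambda y^\epsilon$ for $y^\epsilon=X+Y+v$. By
\eqref{trees} and the semigroup property,
\[
(Y+Z)(t)=P_{t-t_0}(Y+Z)(t_0)
+\int_{t_0}^tK_{t-s}(\tfrac12XX+XY+\Lambda X)(s)\,ds.
\]
Together with the first line of \eqref{system}, this is \eqref{mild} started at
time $t_0$.
\end{proof}

\subsection{Convergence of renormalization terms}\label{stochastic}

\begin{proposition}\label{noise}
For every $T>0$, $\Xi$ converges in probability in $\mathbb{X}_T$.
\end{proposition}

Let $S$ be $[0,T]$ or $\{0<s<t<T\}$. The random fields in this subsection are
indexed by $S\times\mathbb{T}^3$ and belong to the Wiener chaoses of order at
most four. They are built from $W$ by operations that commute with spatial
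translations. Hence these fields, their chaos components and their differences
are stationary in space. In particular, Fourier coefficients at distinct
frequencies are orthogonal in $L^2(\Omega)$.

We say that such a field $F$ has \emph{degree} $\alpha$ if each
$\hat F(\cdot,k)$ converges in $L^2(S\times\Omega)$ and, for every $\eta>0$,
\begin{equation}\label{degree}
\sup_S\E|\hat F(\cdot,k)|^2\lesssim_\eta\jb{k}^{-3-2\alpha+\eta}.
\end{equation}
We write $F\diamond F'$ and $\pi_{0,\diamond}(F,F')$ for $FF'$ and
$\pi_0(F,F')$ with the products of random variables replaced by Wick products
(Lemma \ref{chaos}). Let $X'$ be an independent copy of $X$, and let $\E'$ be
the expectation over $X'$ alone. Define
\[
\mathcal{M}F\triangleq\E'[X'J(X'F)]+\Lambda F,\qquad
\mathcal{M}_0F\triangleq\E'[\pi_0(X',J(X'F))]+\Lambda F.
\]
The symbol of $\pi_0$ is
$\psi(k_1,k_2)=\sum_{|l-j|\le1}\rho_l(k_1)\rho_j(k_2)\in[0,1]$. It satisfies
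$\psi(-q,q)=1$ and $|\nabla_\xi\psi(k_1,\xi)|\lesssim\jb{\xi}^{-1}$. On its
support, $\jb{k_1}$ and $\jb{k_2}$ are comparable and $\gtrsim\jb{k_1+k_2}$.

\begin{lemma}\label{rules}
Let $F$ and $F'$ have degrees $\alpha$ and $\alpha'$.
\begin{enumerate}
\item $F$ converges in $L^p(S\times\Omega;\C^\beta)$ for all $\beta<\alpha$ and
$1\le p<\infty$.
\item If $\alpha+\alpha'>-\frac32$, then $\pi_{0,\diamond}(F,F')$ has degree
$\alpha+\alpha'$. If also $\alpha,\alpha'\le0$, then so does $F\diamond F'$.
\item If $S=[0,T]$, then $JF$ has degree $\alpha+1$, while $\mathcal{M}F$ and
$\mathcal{M}_0F$ have degree $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $p$ large. Bernstein's inequality, Lemma \ref{chaos}(3) and
orthogonality give, at each point of $S$,
\[
\E\nm{F}_\beta^p\lesssim\sum_j2^{j(\beta p+3)}\E\nm{\Delta_jF}_{L^p}^p
\lesssim\sum_j2^{j(\beta p+3)}
\Big(\sum_k\rho_j(k)^2\,\E|\hat F(k)|^2\Big)^{p/2}.
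\]
By \eqref{degree}, the $j$-th term is
$\lesssim2^{j(3-p(\alpha-\beta-\eta/2))}$, which is summable for small $\eta$
and large $p$. Apply the inequality to the difference of two approximations,
taken from either family, and integrate over $S$. Dominated convergence gives
the Cauchy property.

(2) It suffices to treat scalar components that lie in single chaoses. Let $f_k$
and $f'_k$ be the symmetric chaos kernels of $\hat F(k)$ and $\hat F'(k)$. The
$f_k$ are mutually orthogonal, and hence so are the tensors
$f_{k_1}\otimes f'_{k-k_1}$. By Lemma \ref{chaos}(1),
\[
\E\Big|\sum_{k_1+k_2=k}\psi(k_1,k_2)\hat F(k_1)\diamond\hat F'(k_2)\Big|^2
\lesssim\sum_{k_1+k_2=k}\psi(k_1,k_2)^2\,\E|\hat F(k_1)|^2\,\E|\hat F'(k_2)|^2.
\]
The same holds with $\psi$ replaced by $1$, and for any part of the sum. Lemma
\ref{sums} gives \eqref{degree} and shows that the tails of the series are
uniformly small. Each term converges in $L^2(S\times\Omega)$ by Lemma
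\ref{chaos}(1), since its factors converge there and are bounded in
$L^\infty(S;L^2(\Omega))$.

(3) For $J$, use \eqref{Kint}, Minkowski's inequality and the convergence of
$r\mapsto K_r(k)$ in $L^1(0,T)$. Next,
\begin{equation}\label{Msplit}
\widehat{\mathcal{M}_0F}(t,k)=\int_0^t\big(M_r(k)-M_r(0)\big)\hat F(t-r,k)\,dr
+\mathcal{A}\hat F(t,k),
\end{equation}
where
\[
M_r(k)a\triangleq\sum_q\psi(-q,k+q)\,\E[\hat X(r,-q)\,K_r(k+q)(a\hat X(0,q))],
\]
so that $M_r(0)=\theta(r)$. The $q$-th term of $M_r(k)-M_r(0)$ vanishes unless
$0<|q|\le L_0/(2\epsilon)$, and it is bounded by a constant times
\[
\begin{cases}
\jb{q}^{-2}\big(|k+q|e^{-cr|k+q|^2}+|q|e^{-cr|q|^2}\big)&\text{if }|q|\le2|k|,\\
\jb{q}^{-2}|k|e^{-cr|q|^2}&\text{if }|q|>2|k|.
\end{cases}
\]
The first bound follows from \eqref{cov} and \eqref{Kint}. In the second case,
the segment from $q$ to $k+q$ lies in $\{|q|/2\le|\xi|\le L_0/\epsilon\}$, where
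$K_r=\tilde K_r$. So \eqref{symbol} and the mean value theorem apply to
$\xi\mapsto\psi(-q,\xi)\tilde K_r(\xi)$. Integrating in $r$ and summing, we get
\begin{align*}
\int_0^\infty|M_r(k)-M_r(0)|\,dr
&\lesssim\sum_{|q|\le2|k|}\big(\jb{q}^{-3}+\jb{k+q}^{-3}\big)
+\sum_{|q|>2|k|}\frac{|k|}{|q|^4}\\
&\lesssim\log(2+|k|).
\end{align*}
Since $\int_0^\infty|\theta|\lesssim1$, the bound \eqref{degree} follows from
\eqref{Msplit}. The majorants above do not depend on $\epsilon$, and each
$q$-term converges, so $M_r(k)-M_r(0)$ converges in $L^1(0,\infty)$. The last
term of \eqref{Msplit} tends to zero in $L^2(S\times\Omega)$ by Lemma
\ref{memory}. For $\mathcal{M}$, replace $\psi$ by $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noise}]
\emph{Step 1: $X$ and $\Theta$.} By \eqref{cov} and It\^o's isometry, $X$ has
degree $-\frac12$. Moreover,
\[
\E|\hat X(t,k)-\hat X(s,k)|^2\lesssim|t-s|^{\kappa/2}\jb{k}^{-2+\kappa},
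\]
so $(t-s)^{-\kappa/4}(X(t)-X(s))$ has degree $-\frac12-\frac\kappa2$. Lemmas
\ref{rules}(1) and \ref{GRR} show that $X$ converges in probability in
$C([0,T];\C^{-\frac12-\kappa})$.

By \eqref{Kint}, $r^{1-\kappa}|K_r(k)|\lesssim\jb{k}^{-1+2\kappa}$. Hence
$(t-s)^{1-\kappa}K_{t-s}(aX(s))$ has degree $\frac12-2\kappa$. Since
$\psi(-q,q)=1$, the term $\theta(t-s)a$ in \eqref{Theta} is the expectation of
the term before it. Therefore
\[
\Theta(t,s)a=\pi_{0,\diamond}\big(X(t),(t-s)^{1-\kappa}K_{t-s}(aX(s))\big)
\]
has degree $-2\kappa$, and Lemma \ref{rules}(1) applies.

\emph{Step 2: $Y$ and $Z$.} The field $X\diamond X$ has degree $-1$, so
$Y=\frac12J(X\diamond X)$ has degree $0$. We expand products by Lemma
\ref{chaos}(2). A pairing is recorded by replacing the two paired factors by
$X'$ and applying $\E'$. The factor $X$ in $XY$ can be paired with either factor
of $Y$, and so
\[
XY+\Lambda X=X\diamond Y+\mathcal{M}X.
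\]
This field has degree $-\frac12$, and $Z$ has degree $\frac12$. Apply Lemma
\ref{rules}(1) to $X\diamond X$ and $XY+\Lambda X$, and then Lemma
\ref{linear}(2) with $p_1$ large and $p_2=\infty$. This shows that $(Y,Z)$
converges in probability in $C([0,T];\C^{-\kappa}\times\C^{4\kappa})$.

\emph{Step 3: $G$.} We have $Z=J(X\diamond Y)+J\mathcal{M}X$. The complete
pairings in $\frac12YY+\pi_0(X,Z)$ make up the expectation that is subtracted in
\eqref{trees}. What remains is
\[
G=\tfrac12Y\diamond Y+\pi_{0,\diamond}(X,Z)+\mathcal{M}_0Y+\tfrac12N_1+N_2,
\]
where, with $\diamond$ acting only on the factors $X$,
\[
N_1\triangleq\E'[J(X'X)\diamond J(X'X)],\qquad
N_2\triangleq\E'\big[\pi_0\big(X',J(X\diamond J(X'X))\big)\big].
\]
The first three terms of $G$ have degree $0$ by Lemma \ref{rules}. It remains to
prove the same for $N_1$ and $N_2$. For $l\in\{1,2\}$,
\[
\hat N_l(t,k)=\sum_{k_1+k_2=k}\int_{[0,t]^2}n_l(t,s_1,s_2,k_1,k_2)\,
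{:}\hat X(s_1,k_1)\otimes\hat X(s_2,k_2){:}\;ds_1\,ds_2,
\]
where the colons denote the Wick product. The deterministic coefficient $n_l$ is
a sum over the frequency $q$ of $X'$, and each summand contains one covariance
and two factors $K$. Terms with distinct unordered pairs $\{k_1,k_2\}$ are
orthogonal, so that
\begin{equation}\label{Nbound}
\E|\hat N_l(t,k)|^2\lesssim\sum_{k_1+k_2=k}\jb{k_1}^{-2}\jb{k_2}^{-2}
\Big(\int|n_l|\,ds_1\,ds_2\Big)^2.
\end{equation}
By \eqref{cov}, \eqref{Kint}, the Cauchy-Schwarz inequality and Lemma
\ref{sums},
\[
\int|n_1|\,ds_1\,ds_2\lesssim\sum_q\jb{q}^{-2}\jb{k_1+q}^{-1}\jb{k_2-q}^{-1}
\lesssim\jb{k_1}^{-\frac12}\jb{k_2}^{-\frac12}.
\]
By the support property of $\psi$, for $\eta\in(0,1)$,
\begin{align*}
\int|n_2|\,ds_1\,ds_2
&\lesssim\sum_q\psi(-q,k+q)\jb{q}^{-2}\jb{k+q}^{-1}\jb{k_2+q}^{-1}\\
&\lesssim\jb{k}^{-1+\eta}\sum_q\jb{q}^{-2-\eta}\jb{k_2+q}^{-1}
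\lesssim\jb{k}^{-1+\eta}.
\end{align*}
In both cases, \eqref{Nbound} and Lemma \ref{sums} give \eqref{degree} with
$\alpha=0$. Each summand of $n_l$ converges pointwise, and the majorants that we
have integrated and summed do not depend on $\epsilon$. Hence
$\hat N_l(\cdot,k)$ converges in $L^2(S\times\Omega)$ by dominated convergence.
Thus $G$ has degree $0$, and Lemma \ref{rules}(1) completes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}

We first construct $(y,\tau)$ from $\Xi^0$. Let $t_0\triangleq0$ and
$\phi_0^0\triangleq y_0-X^0(0)$. Given $t_n$ and $\phi_n^0$, put
\[
R_n\triangleq1+\nm{\phi_n^0}_{-z}+\nm{\Xi^0}_{\mathbb{X}_{t_n+1}},\qquad
t_{n+1}\triangleq t_n+\delta(R_n).
\]
Let $v_n^0$ be given by Proposition \ref{local} on $[t_n,t_{n+1}]$, for
$\epsilon=0$ and the datum $\phi_n^0$. Set $y\triangleq X^0+Y^0+v_n^0$ on this
interval, and $\phi_{n+1}^0\triangleq(v_n^0-Z^0)(t_{n+1})$. Finally let
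$\tau\triangleq\lim_nt_n$.

Being built from Picard iterations, $(y,\tau)$ is measurable. The path $y$ is
weakly continuous and locally bounded in $\C^{-z}$ on $[0,\tau)$. If
$\tau<\infty$, then $\delta(R_n)\to0$, so $R_n\to\infty$. Since
$\nm{\Xi^0}_{\mathbb{X}_{\tau+1}}$ is finite, it follows that
$\nm{y(t_n)}_{-z}\to\infty$.

By Proposition \ref{noise}, every sequence $\epsilon\searrow0$ has a subsequence
along which, almost surely, $\Xi$ converges in every $\mathbb{X}_T$. To prove
\eqref{mainlimit}, it suffices to prove almost sure convergence along this
subsequence. Fix such a realization. Put
$\phi_0\triangleq y_0^\epsilon-X(0)$ and, for $n\ge1$,
$\phi_n\triangleq(y^\epsilon-X-Y-Z)(t_n)$.

Suppose that $y^\epsilon$ exists up to $t_n$ for small $\epsilon$, and that
$\phi_n\to\phi_n^0$ in $\C^{-z}$. This is true for $n=0$. For small $\epsilon$,
Proposition \ref{local} then applies with $R=R_n$. Thus $y^\epsilon$ exists up
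to $t_{n+1}$, and
\begin{equation}\label{step}
\sup_{t_n<t\le t_{n+1}}
\nm{y^\epsilon(t)-y(t)-(P_{t-t_n}\phi_n-P^0_{t-t_n}\phi_n^0)}_{-z}\to0.
\end{equation}
At $t=t_{n+1}$, the difference of the two semigroup terms tends to zero by Lemma
\ref{linear}(1). Hence $\phi_{n+1}\to\phi_{n+1}^0$, and by induction
\eqref{step} holds for all $n$.

For $n\ge1$ we have $\Pi\phi_n=\phi_n$, so Lemma \ref{linear}(3) allows us to
delete the semigroup terms in \eqref{step}. Likewise $\Pi X(0)=X(0)$, so for
$n=0$ we may replace them by $P_ty_0^\epsilon-P^0_ty_0$. By Lemma
\ref{linear}(1), this last difference tends to zero uniformly on $[t_1,t_n]$.
Therefore, for every $n$,
\[
\sup_{0<t\le t_n}\nm{y^\epsilon(t)-y(t)-(P_ty_0^\epsilon-P^0_ty_0)}_{-z}\to0.
\]
Since $\tau_L<t_n$ for some $n$, this proves \eqref{mainlimit} for both
families. For the mollified family, $P_ty_0^\epsilon-P^0_ty_0=0$. Hence
$(y,\tau)$ is the maximal solution of \eqref{MHD}.

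Statement (2) of the theorem now follows from \eqref{mainlimit} and Lemma
\ref{linear}(1), used with $\sigma=\eta$ and with $\sigma=0$. In statement (1),
sufficiency follows from Lemma \ref{linear}(3). For necessity, choose $L$ with
$\mathbb{P}(\tau_L>0)>0$. Letting $t\searrow0$ in each block $\Delta_j$ shows
that on this event
\[
\nm{\Pi_\epsilon y_0^\epsilon-y_0}_{-z}
\le\sup_{0<t\le\tau_L}\nm{P^\epsilon_ty_0^\epsilon-P^0_ty_0}_{-z}.
\]
By \eqref{mainlimit} and \eqref{uniform}, the right side tends to zero in
probability. The left side is deterministic, so it tends to zero. \qed

\section{Appendix}

\subsection{Preliminaries}\label{prelim}

Let $I_n$ be the $n$-fold Wiener-It\^o integral of the noise. The Wick product
is the bilinear operation defined by
$I_n(f)\diamond I_{n'}(f')\triangleq I_{n+n'}(f\otimes f')$.

\begin{lemma}[{\cite[Chapters 3, 5 and 7]{J97}}]\label{chaos}\leavevmode
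\begin{enumerate}
\item $\E|I_n(f)|^2\le n!\nm{f}^2$, with equality if $f$ is symmetric. Integrals
of distinct orders are orthogonal.
\item Consider two Wick products of centered, jointly Gaussian variables. Their
ordinary product is a sum over all ways of pairing some factors of the first
(possibly none) with factors of the second. Each term is the product of the
covariances of the pairs and the Wick product of the unpaired factors.
\item If $V$ is a sum of integrals of order at most $n$ and $2\le p<\infty$,
then $\E|V|^p\lesssim_{n,p}(\E|V|^2)^{p/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{sums}
If $\alpha+\beta>3$ and $\alpha,\beta<3$, then
\[
\sum_{k_1+k_2=k}\jb{k_1}^{-\alpha}\jb{k_2}^{-\beta}
\lesssim\jb{k}^{3-\alpha-\beta}.
\]
If the sum is restricted to the support of $\psi$, then $\alpha+\beta>3$
suffices.
\end{lemma}

\begin{proof}
The region $|k_1|\le|k|/2$ contributes
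$\lesssim\jb{k}^{-\beta}\jb{k}^{3-\alpha}$, and the region $|k_2|\le|k|/2$ is
symmetric. In the remaining region, as on the support of $\psi$, $\jb{k_1}$ and
$\jb{k_2}$ are comparable and $\gtrsim\jb{k}$. There the sum is
$\lesssim\sum_{\jb{k_1}\gtrsim\jb{k}}\jb{k_1}^{-\alpha-\beta}
\lesssim\jb{k}^{3-\alpha-\beta}$.
\end{proof}

\begin{lemma}[{Garsia-Rodemich-Rumsey; \cite[Appendix A]{FV10}}]\label{GRR}
Let $F$ be a continuous function from $[0,T]$ to a Banach space, and let
$\sigma\in(0,1)$ and $p>2/\sigma$. Then
\[
\sup_{t\le T}\nm{F(t)}^p\lesssim\int_0^T\nm{F(t)}^p\,dt
+\iint_{0<s<t<T}\frac{\nm{F(t)-F(s)}^p}{(t-s)^{\sigma p}}\,ds\,dt.
\]
\end{lemma}

\subsection{Detailed computations}\label{computation}

We verify \eqref{identity}. In the mollified family $K_r(q)$ is odd in $q$ and
\eqref{cov} is even, so $\theta=0=\Lambda$. In the discretized family, fix a
constant vector $y=(u,b)$ and let $U=(U_u,U_b)\triangleq J(yX)$. By stationarity
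in time, $\int_0^t\theta(r)y\,dr=\E[U(t)X(t)]$. Write $X=(X_u,X_b)$. By
\eqref{product},
\begin{align*}
\hat U_u(t,k)=-\frac12\int_0^te^{-\lambda_kr}\big[&(d_k\cdot\hat X_u)\Le(k)u
+(d_k\cdot u)\hat X_u\\
&-(d_k\cdot\hat X_b)\Le(k)b-(d_k\cdot b)\hat X_b\big]\,dr,\\
\hat U_b(t,k)=-\frac12\int_0^te^{-\lambda_kr}\big[&(d_k\cdot\hat X_u)\Le(k)b
-(d_k\cdot b)\hat X_u\\
&-(d_k\cdot\hat X_b)\Le(k)u+(d_k\cdot u)\hat X_b\big]\,dr,
\end{align*}
where $\hat X_\mu=\Le(k)\hat X_\mu$ is evaluated at $(t-r,k)$. By \eqref{cov},
\[
\frac12\int_0^te^{-\lambda_kr}\Sigma_r^{\mu\nu}(k)\,dr=c_{\mu\nu}(t,k)\Le(k).
\]
In the notation \eqref{A}, we therefore have for $\nu\in\{u,b\}$
\[
-\E[U_u\otimes X_\nu]=A^+_{u\nu}u-A^+_{b\nu}b,\qquad
-\E[U_b\otimes X_\nu]=A^-_{u\nu}b-A^-_{b\nu}u.
\]
By \eqref{En}, the expectations of $U_u\otimes X_u$, $U_b\otimes X_b$,
$U_u\otimes X_b$ and $U_b\otimes X_u$ are $-E_1$, $-E_2$, $-E_3$ and $-E_4$,
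respectively. Using \eqref{product} again, we conclude that
\[
-\E[UX]=(E_1+E_1^T-E_2-E_2^T,\ E_4+E_3^T-E_3-E_4^T)=\Lambda(t)y.
\]

\subsection{Table of essential notations}\leavevmode

\begin{center}
\begin{tabular}{ll}
\hline
Symbols&Location\\\hline
$yy'$&\eqref{product}\\
$\lambda_k$, $d_k$, $\Pi$, $P_t$, $H$&Definition \ref{scheme}\\
$\Lambda$, $\theta$, $\mathcal{A}$&\eqref{Lambda}, \eqref{theta}, before Lemma
\ref{memory}\\
$\kappa$, $m$, $X$, $K_r$, $J$&before \eqref{mild}\\
$Y$, $Z$, $G$, $\Theta$&\eqref{trees}, \eqref{Theta}\\
$\Xi$, $\mathbb{X}_T$, $\mathcal{V}$, $\mathcal{W}$, $\Gamma$, $\mathcal{R}$&
before Lemma \ref{resonant}\\
degree, $\diamond$, $\mathcal{M}$, $\mathcal{M}_0$, $\psi$&before Lemma
\ref{rules}\\\hline
\end{tabular}
\end{center}

\end{document}
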